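\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\graf}{\mathsf{\Gamma}}
\newcommand{\branch}{\mathsf{\Lambda}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{Farber's conjecture below the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ordered configuration spaces of a graph have maximal topological complexity, for every number $k\geq2$ of particles, provided the graph has two essential vertices and a vertex at which every large branch is repeated. The branches themselves are arbitrary. Without the assumption on branches, we prove maximality for an explicit covering space with at most $k+1$ sheets. Both results hold for all higher topological complexities, and both follow from a lower bound for groups acting on trees.
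\end{abstract}

\maketitle

\section{Introduction}

The possible positions of $k$ labeled particles on a graph $\graf$ form the configuration space
\[\Conf_k(\graf)=\{(x_1,\ldots,x_k)\in\graf^k: x_i\neq x_j\text{ if }i\neq j\}.\]
The difficulty of steering these particles is measured by the topological complexities $\TC_r$ of this space \cite{Farber:TCMP,Rudyak}. The space is aspherical, with fundamental group the pure braid group $P_k(\graf)$, so $\TC_r$ is at most $r$ times the cohomological dimension $\cd\,P_k(\graf)$.

Suppose that $\graf$ is connected and has $m(\graf)\geq2$ essential vertices, meaning vertices of valence at least $3$. In the stable range $k\geq 2m(\graf)$, the cohomological dimension is $m(\graf)$, and the upper bound is attained:
\begin{equation}\label{eq:stable}
\TC_r(\Conf_k(\graf))=rm(\graf).
\end{equation}
Farber conjectured this equality for $r=2$ \cite{Farber:CFMPG}. Knudsen proved it for planar graphs \cite{Knudsen:FCPG} and then for all graphs \cite{Knudsen:stable}, and a distributional version appears in \cite{JauhariKnudsen}. The values below the stable range are the subject of a question in \cite[\S1.2]{Knudsen:stabilization}. They have been computed for special families, including trees \cite{AGH}, banana graphs \cite{LRM}, and two particles on a complete graph \cite{GonzalezGonzalez}.

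We show that maximality persists below the stable range for a class of graphs built from arbitrary pieces. A \emph{branch} at a vertex $w$ is the closure of a component of $\graf\setminus\{w\}$. Two distinct branches are \emph{twins} if there is a homeomorphism between them fixing $w$.

\begin{theorem}\label{thm:branches}
Let $\graf$ be a connected graph with $m(\graf)\geq2$, and let $k\geq2$. Suppose that $\graf$ has a vertex $w$ at which every branch either has a twin or contains at most $(k-2)/4$ essential vertices other than $w$. Then, for every $r\geq2$,
\[\TC_r(\Conf_k(\graf))=r\,\cd\,P_k(\graf).\]
\end{theorem}

For example, the theorem applies for every $k\geq2$ to a wedge of two or more copies of any pointed connected graph, as long as the wedge has two essential vertices. For a wedge of $t$ unrelated graphs of equal size, it replaces the threshold $2m(\graf)$ by roughly $4m(\graf)/t$.

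The assumption on $\graf$ can be dropped at the price of a covering, whose degree is bounded independently of the graph.

\begin{theorem}\label{thm:cover}
Let $\graf$ be a connected graph with $m(\graf)\geq2$, and let $k\geq2$. There is a connected covering space $Y\to\Conf_k(\graf)$ with at most $k+1$ sheets such that, for every $r\geq2$,
\[\TC_r(Y)=r\,\cd\,P_k(\graf).\]
\end{theorem}

The covering is explicit. Choose a point on any non-separating edge, and install there a counter with values $0,\ldots,k$, which exchanges the values $i-1$ and $i$ whenever the $i$th particle passes. Then $Y$ is the space of configurations together with a reading of the counter. In Theorem \ref{thm:double}, we obtain the same equality for unlabeled particles, each of which remembers the parity of the number of times it has passed the chosen point.

The proofs of \eqref{eq:stable} detect the dimension with tori. This is impossible in general, since $P_2(\mathsf{K}_5)$ is a hyperbolic surface group \cite{Abrams}, and we work instead with a top-dimensional class about which nothing is known. Cutting at a vertex gives an action of the braid group on a tree. Either a vertex stabilizer has full dimension, or some top-dimensional class is supported on a single orbit of edges. The first case is handled by a theorem of Grant--Lupton--Oprea and Farber--Oprea, as in \cite{Knudsen:stable}. The second requires a new lower bound, supplied by Theorem \ref{thm:tree}. The idea of separating two classes by relabeling particles goes back to \cite{Farber:CFMPG}, and separating vertices play a central role in \cite{LRM}.

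The natural common strengthening of our theorems is that Theorem \ref{thm:branches} holds with no assumption on branches. We neither prove nor disprove this statement; Remark \ref{remark:limit} explains where the method stops.

\subsection{Conventions}
A graph is a finite CW complex of dimension $1$. We subdivide freely, so any point may be regarded as a vertex. A group is of \emph{type F} if it has a finite classifying space; such a group is torsion-free. Actions on trees are without inversion. We write $H^*_A(Z;M)$ for the Borel cohomology of an $A$-space $Z$ with coefficients in an $A$-module $M$ \cite[Ch.~VII]{Brown}. A class in $H^*(A;M)$ \emph{vanishes on $Z$} if its image in $H^*_A(Z;M)$ is zero. Throughout, $r\geq2$.

\section{Topological complexity}

\begin{definition}
The $r$th \emph{topological complexity} $\TC_r(X)$ is the least $N$ such that $X^r$ is covered by $N+1$ open sets, over each of which the evaluation map $X^{[0,1]}\to X^r$ at $r$ equally spaced times has a section. For a group $G$, we set $\TC_r(G)=\TC_r(BG)$.
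\end{definition}

We use the following known bounds. The first combines the inequality $\TC_r(X)\leq\mathrm{cat}(X^r)$ \cite{BGRT} with the equality of category and cohomological dimension \cite{EilenbergGanea,Stallings}. The second is \cite[Thm.~2.1]{FarberOprea}, which extends \cite{GLO}.

\begin{theorem}\label{thm:bounds}
Let $G$ be a group of type F.
\begin{enumerate}
\item We have $\TC_r(G)\leq r\,\cd\,G$.
\item If $A_1,A_2\leq G$ satisfy $A_1\cap gA_2g^{-1}=1$ for every $g\in G$, then \[\TC_r(G)\geq\cd(A_1\times A_2\times G^{r-2}).\]
\end{enumerate}
\end{theorem}

For a field $\F$, write $\cd_\F$ for cohomological dimension over $\F$. For groups of type F and modules over their $\F$-group algebras, the K\"unneth theorem shows that a cross product of nonzero classes is nonzero. In particular, $\cd_\F$ is additive on products of such groups. The next standard fact (compare \cite{Dranishnikov:product}) allows us to work over a field.

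\begin{lemma}\label{lem:field}
If $G$ is of type F and $\cd\,G=n$, then $H^n(G;\F G)\neq0$ for some field $\F$.
\end{lemma}
\begin{proof}
The $\Z G$-module $D=H^n(G;\Z G)$ is nonzero and finitely generated, and $H^n(G;\F G)\cong D\otimes\F$ \cite[\S VIII.6]{Brown}. Thus $D$ has a simple quotient. This quotient is a vector space over some prime field $\F$, so $D\otimes\F\neq0$.
\end{proof}

We now formulate a second lower bound, in the spirit of the equivariant description of topological complexity in \cite{FGLO}. Let $E$ be the simplicial complex whose simplices are all the nonempty finite subsets of $G$. The group $G\times G$ acts on $E$ by $(a,b)\cdot g=bga^{-1}$. For a simplex $S$, let $K_S\leq G$ be the centralizer of $S^{-1}S$. The pointwise stabilizer of $S$ is then $\{(a,gag^{-1}):a\in K_S\}$ for any $g\in S$.

\begin{definition}
The \emph{singular locus} $\Sigma\subseteq E$ is the subcomplex of simplices $S$ with $K_S\neq1$. A cohomology class of a subgroup of $G\times G$ is \emph{nonsingular} if it vanishes on $\Sigma$.
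\end{definition}

\begin{proposition}\label{prop:nonsingular}
Let $G$ and its subgroups $A_1$ and $A_2$ be of type F. For $i=1,2$, let $c_i\in H^n(A_i;M_i)$ be nonzero, where $M_i$ is an $\F A_i$-module. If $c_1\times c_2$ is nonsingular, then $\TC_r(G)\geq rn$.
\end{proposition}
\begin{proof}
Set $N=rn$ and $A=A_1\times A_2^{r-1}$. The class $u=c_1\times c_2\times\cdots\times c_2$ of $A$ is nonzero of degree $N$. Let $E_r$ be the complex of all nonempty finite subsets of $G^r/\Delta$, where $\Delta$ is the diagonal subgroup. The rule $(g_1,\ldots,g_r)\Delta\mapsto g_2g_1^{-1}$ defines a simplicial map $E_r\to E$, equivariant along the projection to the first two factors. Hence $u$ vanishes on the preimage $\Sigma_r$ of $\Sigma$.

The simplices outside $\Sigma_r$ are permuted freely. Indeed, if a nontrivial element stabilizes a simplex, then a nontrivial power of it fixes each vertex. This power is conjugate into $\Delta$, so its projection to $G\times G$ is nontrivial, and the image of the simplex lies in $\Sigma$. Writing $Z$ for the $(N-1)$-skeleton of $E_r$, we conclude that $H^N_A(Z,Z\cap\Sigma_r)=0$ with any coefficients. Therefore $u$ vanishes on $Z$.

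Let $X$ be a finite classifying space for $G$, with universal cover $\widetilde X$. Suppose that $X^r$ is covered by open sets $U_1,\ldots,U_N$ admitting sections of the evaluation map. Given $(x_1,\ldots,x_r)\in\widetilde X^r$ above $U_i$, lift the path provided by the $i$th section. At the $r$ chosen times, the lift visits points $y_j$ with $x_j=g_jy_j$ for unique $g_j\in G$. The coset $(g_1,\ldots,g_r)\Delta$ is independent of the lift, and it is a locally constant, equivariant function of $(x_1,\ldots,x_r)$. A partition of unity on $X^r$ combines these $N$ functions into an equivariant map $\widetilde X^r\to Z$. Thus $u$ vanishes on the contractible space $\widetilde X^r$, so $u=0$, a contradiction.
\end{proof}

\section{Trees with two colors}

In this section, we produce nonsingular classes from actions on trees.

\begin{definition}
Let $A$ act on a tree $T$, and let $R$ be an invariant set of open edges. A cohomology class of $A$ is \emph{supported on $R$} if it restricts to zero on the stabilizer of each component of $T\setminus R$.
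\end{definition}

Equivalently, the class vanishes on $T\setminus R$. A class supported on $R$ is therefore supported on any larger invariant set of edges.

\begin{theorem}\label{thm:tree}
Let the torsion-free group $G$ act on a tree $T$. Let $R_1$ and $R_2$ be disjoint invariant sets of edges, and suppose that no nontrivial element of $G$ fixes both an edge in $R_1$ and an edge in $R_2$. If $A_i\leq G$ and $c_i\in H^n(A_i;M_i)$ is supported on $R_i$ for $i=1,2$, where $n\geq2$, then $c_1\times c_2$ is nonsingular.
\end{theorem}

We keep these hypotheses for the rest of the section and refer to $R_1$ and $R_2$ as colors. After collapsing the remaining edges, we may assume that every edge is colored. Let $q_i:T\to T_i$ be the map collapsing the edges not in $R_i$.

Call a simplex $S$ of $\Sigma$ \emph{axial} if $|S|\geq2$ and $K_S$ fixes no point of $T_1$ and no point of $T_2$. Call a subgroup $C\leq G$ \emph{axial} if it is nontrivial and is the stabilizer of a line in $T$ containing both colors.

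\begin{lemma}\label{lem:axial}
Axial subgroups are infinite cyclic and self-normalizing. A finite set $S\subseteq G$ with $|S|\geq2$ is an axial simplex if and only if it lies in a coset $gC$ of an axial subgroup, in which case $K_S=C$.
\end{lemma}
\begin{proof}
An axial subgroup $C$ acts faithfully on its line $\ell$ by hypothesis. Being torsion-free, it is an infinite cyclic group of translations. Each nontrivial element of $C$ has axis $\ell$, so its centralizer is $C$, and likewise the normalizer of $C$ is $C$. Such an element also translates the line $q_i(\ell)$, so it fixes no point of $T_i$. This proves everything except the ``only if'' direction.

Let $S$ be axial, choose distinct $g,g'\in S$, and set $z=g^{-1}g'$. Every nonempty $K_S$-invariant subtree of $T$ contains both colors, since otherwise its image in $T_1$ or $T_2$ would be a fixed point. The fixed set of $z$ is $K_S$-invariant and cannot contain both colors, so it is empty. Hence $z$ has an axis \cite[\S I.6.4]{Serre}, which is $K_S$-invariant and therefore contains both colors. The stabilizer $C$ of this axis is axial and contains $K_S$. Since $S^{-1}S$ centralizes $K_S\neq1$, we obtain $S\subseteq gC$.
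\end{proof}

If a simplex $S$ of $\Sigma$ has an axial face, then $K_S$ is a nontrivial subgroup of an axial subgroup, so $S$ is axial. The non-axial simplices therefore form a subcomplex $\Sigma'\subseteq\Sigma$. The next lemma is a version of the cyclic centralizer estimate used for hyperbolic groups in \cite{FarberMescher,Dranishnikov:hyperbolic}.

\begin{lemma}\label{lem:relative}
For any $A\leq G\times G$ and any $A$-module $M$, we have $H^j_A(\Sigma,\Sigma';M)=0$ for $j\geq3$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:axial}, the complex $\Sigma$ is obtained from $\Sigma'$ by attaching, for each coset $gC$ of an axial subgroup, the full subcomplex $E_{gC}\subseteq E$ spanned by $gC$ along its set of vertices. By excision and Shapiro's lemma, the group in question is a product of groups $H^j_L(E_{gC},gC;M)$, where $L$ is the stabilizer of $gC$ in $A$.

Since $C$ is self-normalizing, $L$ lies in $C\times gCg^{-1}\cong\Z^2$. As $E_{gC}$ is contractible, $H_L^j(E_{gC};M)=0$ for $j\geq3$. The stabilizer in $L$ of a vertex is cyclic, so $H_L^{j-1}(gC;M)=0$ as well. The long exact sequence of the pair gives the claim.
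\end{proof}

Let $Z$ denote the $1$-skeleton of the square complex $T_1\times T_2$.

\begin{lemma}\label{lem:carrier}
There are $(G\times G)$-equivariant maps $\Sigma'\leftarrow W\to Z$, the first of which induces an isomorphism on integral homology.
\end{lemma}
\begin{proof}
For $K\leq G$, let $F_i(K)$ be the fixed subtree of $K$ in $T_i$ if it is nonempty, and all of $T_i$ otherwise. For a simplex $S$ of $\Sigma'$ and $g\in S$, define
\[Z_S=\begin{cases}\{(q_1(x),gq_2(x)):x\in T\}&|S|=1\\ F_1(K_S)\times gF_2(K_S)&|S|\geq2.\end{cases}\]
Since $gF_2(K_S)=F_2(gK_Sg^{-1})$, this subcomplex is independent of $g$, and the assignment $S\mapsto Z_S$ is equivariant.

We first check that $Z_S\subseteq Z$. For $|S|=1$, each edge of $T$ is collapsed by exactly one of the $q_i$, so $Z_S$ is a copy of $T$ in $Z$. For $|S|\geq2$, we may assume by symmetry that $K_S$ fixes a point of $T_1$. If $F_1(K_S)$ is a single vertex, we are done. Otherwise, $K_S$ fixes an edge in $R_1$. It then fixes a vertex of $T_2$ but no edge of $T_2$, so $F_2(K_S)$ is a single vertex.

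Next, we claim that $Z_\sigma=\bigcap_jZ_{S_j}$ is contractible for every chain $\sigma=(S_0\subsetneq\cdots\subsetneq S_p)$ in $\Sigma'$. We may assume that $|S_p|\geq2$, and we fix $g\in S_0$. The groups $K_{S_j}$ are nested, so the subtrees $F_i(K_{S_j})$ with $|S_j|\geq2$ are totally ordered by inclusion. Let $F_i$ be the smallest of them. It is invariant under the nontrivial group $K=K_{S_p}$.

If $|S_0|\geq2$, then $Z_\sigma=F_1\times gF_2$ is contractible. If $|S_0|=1$, then $Z_\sigma$ is isomorphic to the intersection of the subtrees $q_1^{-1}(F_1)$ and $q_2^{-1}(F_2)$ of $T$, and it suffices to show that they meet. If they did not, $K$ would fix the shortest path between them pointwise. The first edge of this path leaves $q_1^{-1}(F_1)$, so it lies in $R_1$. Similarly, the last edge lies in $R_2$. This contradicts our hypothesis and proves the claim.

Finally, regard the chains $\sigma$ as the simplices of the barycentric subdivision of $\Sigma'$, and set $W=\bigcup_\sigma\sigma\times Z_\sigma\subseteq\Sigma'\times Z$. The part of $W$ over the interior of $\sigma$ is the product of that interior with the contractible complex $Z_\sigma$. Filtering by skeleta shows that $W\to\Sigma'$ is a homology isomorphism.
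\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
The class $c_i$ restricts to zero on each vertex stabilizer of $T_i$, so it lifts to $H^n_{A_i}(T_i,T_i^{0};M_i)$, where $T_i^0$ is the set of vertices. The cross product of these lifts is a class relative to $T_1^0\times T_2\cup T_1\times T_2^0=Z$. Thus $c_1\times c_2$ vanishes on $Z$, and hence on $W$. An equivariant homology isomorphism induces an isomorphism on Borel cohomology, so $c_1\times c_2$ vanishes on $\Sigma'$ by Lemma \ref{lem:carrier}. Since $2n\geq3$, it vanishes on $\Sigma$ by Lemma \ref{lem:relative}.
\end{proof}

\section{Cutting at a vertex}

Write $B_k(\graf)$ for the fundamental group of the unordered configuration space. We recall the following facts.

\begin{theorem}[{\cite{Abrams,Swiatkowski}}]\label{thm:basic}
Let $\graf$ be a connected graph with $m(\graf)\geq1$. Its ordered and unordered configuration spaces are homotopy equivalent to connected, finite, aspherical complexes of dimension at most $m(\graf)$. If $k\geq2m(\graf)$, then $P_k(\graf)$ contains $\Z^{m(\graf)}$.
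\end{theorem}

Fix such a graph and a vertex $w$. Choose a path metric and $\epsilon>0$ so that the closed ball of radius $2\epsilon$ about $w$ is a star containing no other vertex, and let $O$ be the open ball of radius $\epsilon$. The space $\Conf_k(\graf)$ is covered by $U=\Conf_k(\graf\setminus\{w\})$ and the pairwise disjoint open sets
\[V_i=\{x: x_i\in O\text{ and }d(x_j,w)>d(x_i,w)\text{ for all }j\neq i\},\qquad 1\leq i\leq k.\]
Rescaling distances to $w$ from $(d(x_i,w),2\epsilon]$ to $(0,2\epsilon]$ gives a homeomorphism
\[V_i\cong O\times\Conf_{k-1}(\graf\setminus\{w\}).\]
Thus $U\cap V_i$ is a disjoint union of open sets $V_{i,h}$, one for each half-edge $h$ at $w$, and each inclusion $V_{i,h}\subseteq V_i$ is a homotopy equivalence. The inclusion $V_{i,h}\subseteq U$ is injective on fundamental groups, since it becomes a homotopy equivalence after forgetting the $i$th particle.

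This cover therefore exhibits $P_k(\graf)$ as the fundamental group of a finite graph of groups \cite{ScottWall}. In particular, $U\subseteq\Conf_k(\graf)$ is injective on fundamental groups at every basepoint. Let $T$ be the Bass--Serre tree. Its vertices are the components of the preimages of $U$ and of the $V_i$ in the universal cover, which we call \emph{vacant} and \emph{occupied}, respectively. Its edges are the components of the preimages of the $V_{i,h}$, and we give such an edge the \emph{label} $i$.

The action on $T$ extends to $B_k(\graf)$, which permutes the labels. Each edge joins a vacant vertex to an occupied vertex and has the same stabilizer as the latter.

\begin{lemma}\label{lem:labels}
An element of $B_k(\graf)$ that fixes an edge of each label is trivial.
\end{lemma}
\begin{proof}
Since $B_k(\graf)$ is torsion-free, we may pass to a power and assume that the element is pure. For each $i$, it is then freely homotopic to a loop in $V_i$, hence to a loop in which the $i$th particle rests at $w$. We show by induction on $k$ that a loop with this property is nullhomotopic, the case $k=1$ being clear.

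Forgetting the $k$th particle gives a loop in $\Conf_{k-1}(\graf)$ with the same property, which is nullhomotopic by induction. Now take the representative in which the $k$th particle rests at $w$. The other particles trace a loop in $\Conf_{k-1}(\graf\setminus\{w\})$ that is nullhomotopic in $\Conf_{k-1}(\graf)$. By the injectivity noted above, it is already nullhomotopic in $\Conf_{k-1}(\graf\setminus\{w\})$, and the claim follows.
\end{proof}

\section{Full and remote vertices}

From now on, $\graf$ is connected, $m(\graf)\geq2$, and $k\geq2$. Set $n=\cd\,P_k(\graf)$, and fix a field $\F$ for $P_k(\graf)$ as in Lemma \ref{lem:field}. Every finite index subgroup $G\leq B_k(\graf)$ is of type F with $\cd\,G=n$, and $H^n(G;\F G)\neq0$ by Shapiro's lemma. We begin by recalling the case of trees and disposing of the case $n\leq1$.

\begin{theorem}[{\cite[\S5]{AGH}}]\label{thm:AGH}
If $\graf$ is a tree, then $n=\min\{\lfloor k/2\rfloor,m(\graf)\}$ and $\TC_r(\Conf_k(\graf))=rn$.
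\end{theorem}

\begin{lemma}\label{lem:free}
If $n\leq1$, then $\TC_r(G)=rn$ for every $G\leq B_k(\graf)$ of finite index.
\end{lemma}
\begin{proof}
Cutting the edges outside a spanning tree at their midpoints, one at a time, shows that $P_k(\graf)$ contains the pure braid group of a tree with $m(\graf)$ essential vertices. This subgroup has $\TC_2\geq2$ by Theorem \ref{thm:AGH}, so it is not cyclic. Hence $n=1$, and $G$ is a nonabelian free group \cite{Stallings}. Apply Theorem \ref{thm:bounds} to the cyclic subgroups generated by two members of a basis.
\end{proof}

We assume henceforth that $n\geq2$.

\begin{definition}
Let $G\leq B_k(\graf)$ have finite index, and let $x$ and $y$ be vacant vertices of $T$.
\begin{enumerate}
\item The vertex $x$ is \emph{full of the first kind} for $G$ if $\cd_\F\,G_x=n$.
\item It is \emph{full of the second kind} for $G$ if there are an edge $e$ at $x$, a subgroup $A\leq G$ of type F, and a nonzero class in $H^n(A;\F A)$ supported on the orbit $Ae$.
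\item The vertices $x$ and $y$ are \emph{remote} for $G$ if, for every $g\in G$, the path from $x$ to $gy$ contains edges of all $k$ labels.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:full}
If no vertex is full of the first kind for $G$, then some vertex is full of the second kind, by way of an edge $e$ with $\cd_\F\,G_e\geq n-1$.
\end{lemma}
\begin{proof}
Every vertex stabilizer is contained in the stabilizer of a vacant vertex, so it has $\cd_\F<n$. The long exact sequence of the pair $(T,T^0)$ therefore gives a surjection
\[\bigoplus_eH^{n-1}(G_e;\F G)\cong H^n_G(T,T^0;\F G)\longrightarrow H^n(G;\F G)\neq0,\]
where $e$ runs over representatives of the finitely many orbits of edges. Some summand has nonzero image. The summand indexed by $e$ is $H^n_G(T,T\setminus Ge;\F G)$, so its image consists of classes supported on $Ge$.
\end{proof}

\begin{proposition}\label{prop:remote}
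If two vertices are full of the same kind and remote for $G$, then $\TC_r(G)=rn$.
\end{proposition}
\begin{proof}
Call the vertices $x_1$ and $x_2$. An element fixing a vertex of $Gx_1$ and a vertex of $Gx_2$ fixes the path between them, so it is trivial by remoteness and Lemma \ref{lem:labels}. Remoteness also shows that the two orbits are distinct.

If the vertices are of the first kind, then Theorem \ref{thm:bounds}(2) applies to their stabilizers. These are of type F, so the additivity of $\cd_\F$ gives $\TC_r(G)\geq rn$. If they are of the second kind, with edges $e_1$ and $e_2$, then Theorem \ref{thm:tree} applies with $R_i=Ge_i$, and Proposition \ref{prop:nonsingular} gives the same inequality. The reverse inequality is Theorem \ref{thm:bounds}(1).
\end{proof}

\section{Graphs with repeated branches}

In this section, we take $G=P_k(\graf)$, and we let $w$ be as in Theorem \ref{thm:branches}. Let $\branch_1,\ldots,\branch_t$ be the components of $\graf\setminus\{w\}$, which we also call branches, and let $m_a$ be the number of essential vertices in $\branch_a$.

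A vacant vertex of $T$ assigns each particle to a branch. This assignment is $G$-invariant, and the branch of the $i$th particle does not change along a path with no edge of label $i$. Thus two vacant vertices are remote if they assign every particle to different branches. Call a vacant vertex \emph{movable} if any branch to which it assigns more than $k/2$ particles has a twin.

\begin{lemma}\label{lem:movable}
If some full vertex is movable, then $\TC_r(G)=rn$.
\end{lemma}
\begin{proof}
We may choose the metric so that twins are isometric. Permutations of the particles and exchanges of twin branches then lift to automorphisms of $T$ normalizing $G$, so they preserve fullness of each kind.

Let $x$ be full and movable, with $j_a$ particles in $\branch_a$. If some $j_a$ exceeds $k/2$, let $y$ be obtained from $x$ by exchanging $\branch_a$ with a twin; otherwise, let $y=x$. The particle numbers $j_a'$ of $y$ satisfy $j_a+j'_a\leq k$ for all $a$.

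We match the particles of $x$ with those of $y$ so that matched particles lie in different branches. Hall's theorem applies: a set of particles within $\branch_a$ has $k-j'_a\geq j_a$ possible partners, and a set meeting two branches has $k$. Relabeling $y$ according to this matching gives a vertex remote from $x$ and full of the same kind. Now apply Proposition \ref{prop:remote}.
\end{proof}

\begin{lemma}\label{lem:balance}
If $t\geq3$, then some full vertex is movable.
\end{lemma}
\begin{proof}
Write $s=\lfloor k/2\rfloor$, and let $d_a(j)$ denote $\cd_\F$ of the fundamental group of a component of $\Conf_j(\branch_a)$. The function $d_a$ is non-decreasing, since adding a particle at an open end of $\branch_a$ is split injective on fundamental groups. It is constant for $j\geq2m_a$, by Theorem \ref{thm:basic} if $m_a>0$, and because $\branch_a$ is an interval if $m_a=0$. The stabilizer of a vacant vertex with particle numbers $j_a$ has $\cd_\F=\sum_ad_a(j_a)$. The same formula holds for an edge, provided we do not count the particle that labels it.

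Let $x$ be the full vertex provided by Lemma \ref{lem:full}, and suppose that it is not movable. Then a branch with no twin, say $\branch_1$, holds at least $s+1$ particles, and our hypothesis gives $2m_1\leq s-1$. The other branches together hold at most $k-s-1\leq s$ particles.

Suppose that $x$ is of the first kind. Transfer particles out of $\branch_1$ until $s$ remain, putting at most $s$ in total into each other branch. This is possible because there are at least two other branches. The sum $\sum_ad_a(j_a)$ does not decrease, so a vertex with the new particle numbers is full and movable.

Suppose instead that $x$ is of the second kind. The edge of Lemma \ref{lem:full} gives numbers $j_a$ with
\[\sum_aj_a=k-1,\qquad j_1\geq s,\qquad \sum_ad_a(j_a)\geq n-1.\]
Discard one particle from $\branch_1$, and transfer further particles from it to other branches until $s-1$ remain. We obtain a distribution of $k-2$ particles whose group $Q$ of pure braids in $\graf\setminus\{w\}$ satisfies $\cd_\F\,Q\geq n-1$. We keep these particles outside the ball of radius $2\epsilon$ about $w$. The branches other than $\branch_1$ together hold $k-s-1\leq s$ of them, so one of those branches, say $\branch_2$, holds at most $s-1$.

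Inside the ball, choose a tripod centered at $w$ with legs of length $\epsilon$ in $\branch_1$, $\branch_2$, and $\branch_3$. Place the two remaining particles at the ends of the first two legs. No branch now holds more than $s$ particles, so a vertex $x'$ above this configuration is movable. Let the two particles take turns moving through $w$ to the end of the empty leg. After six moves they return to their initial positions, tracing a loop $z$ that commutes with $Q$.

Consecutive edges in the path traced by $z$ in $T$ differ in their label or their half-edge. Hence $z$ translates a line through $x'$, and $Q$ fixes this line pointwise. It follows that $A=\langle z,Q\rangle$ is isomorphic to $\Z\times Q$. Since $\cd_\F\,A\leq n$, we have $\cd_\F\,A=n$ and $\cd_\F\,Q=n-1$.

Let $e$ be an edge of the line at $x'$. An element of $A\setminus Q$ translates the line across edges of $Ae$, so it stabilizes no component of $T\setminus Ae$. The stabilizers of these components therefore lie in $Q$, and every class in the nonzero group $H^n(A;\F A)$ is supported on $Ae$. Thus $x'$ is full.
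\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branches}]
By Lemma \ref{lem:free}, we may assume that $n\geq2$. If $t\geq3$, combine Lemmas \ref{lem:movable} and \ref{lem:balance}. If there are two branches and they are twins, then every vacant vertex is movable, so Lemmas \ref{lem:full} and \ref{lem:movable} apply. In the remaining case, there are at most two branches and no twins. Then $m(\graf)\leq 1+2(k-2)/4=k/2$, and the result is the equality \eqref{eq:stable} of \cite{Knudsen:stable}.
\end{proof}

\section{General graphs}

Suppose that $\graf$ is not a tree, and let $w$ be an interior point of a non-separating edge. Then $\graf\setminus\{w\}$ is connected and has an essential vertex, so its configuration spaces are connected. The quotient $T/P_k(\graf)$ is therefore a bouquet of $k$ circles with a single vacant vertex, in which the $i$th circle consists of two edges of label $i$. In particular, $P_k(\graf)$ surjects onto the free group on these circles.

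\begin{lemma}\label{lem:transitive}
If some pair of vertices is remote for the finite index subgroup $G\leq B_k(\graf)$, then $\TC_r(G)=rn$.
\end{lemma}
\begin{proof}
Let $A\leq G$ be normal and of finite index in $B_k(\graf)$. By Lemma \ref{lem:full}, some vertex is full for $A$. Since $B_k(\graf)$ normalizes $A$ and acts transitively on vacant vertices, all vacant vertices are full of that same kind for $A$, hence for $G$. The claim follows from Proposition \ref{prop:remote}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
If $\graf$ is a tree or $n\leq1$, then the trivial covering suffices, by Theorem \ref{thm:AGH} and Lemma \ref{lem:free}. Otherwise, let the $i$th circle of the bouquet act on $\{0,\ldots,k\}$ by the transposition of $i-1$ and $i$. This defines a transitive action of $P_k(\graf)$, hence a connected covering $Y$ with $k+1$ sheets. Write $G=\pi_1(Y)$.

The graph $T/G$ is the corresponding covering of the bouquet, with vacant vertices $0,\ldots,k$. A path in it can pass from $\{0,\ldots,i-1\}$ to $\{i,\ldots,k\}$ only along edges of label $i$. Vertices of $T$ above $0$ and $k$ are therefore remote for $G$, and Lemma \ref{lem:transitive} applies.
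\end{proof}

The same argument treats unlabeled particles. Let $\widetilde\graf\to\graf$ be the connected double covering that is trivial over $\graf\setminus\{w\}$.

\begin{theorem}\label{thm:double}
Let $Y$ be the space of $k$-element subsets of $\widetilde\graf$ that project injectively to $\graf$. Then $Y$ is connected, and $Y$ and all of its connected finite coverings have $r$th topological complexity $r\,\cd\,P_k(\graf)$.
\end{theorem}
\begin{proof}
The ordered version of $Y$ is the covering of $\Conf_k(\graf)$ given by the surjection $P_k(\graf)\to(\Z/2)^k$ sending the circles of the bouquet to the standard basis. Hence $Y$ is a connected finite covering of the unordered configuration space, and we may assume that $n\geq2$ by Lemma \ref{lem:free}.

A vacant vertex of $T$ assigns each particle to one of the two sheets over $\graf\setminus\{w\}$. The sheet of the $i$th particle changes only along edges of label $i$, and the number of particles on each sheet is invariant under $\pi_1(Y)$. A vertex with all particles on the first sheet is thus remote from a vertex with all particles on the second, for $\pi_1(Y)$ and for each of its finite index subgroups. Now apply Lemma \ref{lem:transitive}.
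\end{proof}

\begin{remark}\label{remark:limit}
If no point separates $\graf$, then $P_k(\graf)$ acts transitively on vacant vertices for every choice of $w$, so no pair is remote for $P_k(\graf)$. Proposition \ref{prop:remote} therefore cannot remove the covering from Theorem \ref{thm:cover} for such graphs. We know of no example in which the covering is necessary.
\end{remark}

\end{document}
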